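\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The Poissonian threshold for the number variance]{A short proof of the Poissonian threshold for the number variance of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number variance $V_N(s)$ measures how unevenly $N$ points on the unit torus are spread over the arcs of length $s$. Aistleitner, H\"ormann and Manskova recently proved that for independent uniform points the relation $V_N(s) \sim Ns$ holds almost surely, uniformly for $s = o(1/\log\log N)$, and that it fails for $s = \ve/\log\log N$, however small $\ve$ is. Their argument passes through the Koml\'os--Major--Tusn\'ady approximation. We give a short elementary proof, in which the moments of $V_N(s)$ are estimated by counting cycles. It needs no Gaussian approximation and no discretization of $s$, and it treats all scales at once. It also shows that for small $\ve$ the extreme relative fluctuations at $s = \ve/\log\log N$ have exact order $\sqrt{\ve}$.
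\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X_1, X_2, \dots$ be points on the unit torus $\mathbb{R}/\mathbb{Z}$. For $s \in (0,1)$, let $S_N(x,s)$ be the number of indices $n \leq N$ for which $X_n$ lies in the arc $(x,x+s]$. The number variance of $X_1, \dots, X_N$ is
\begin{equation} \label{V_def}
V_N(s) = \int_0^1 \left( S_N(x,s) - Ns \right)^2 dx = \int_0^1 S_N(x,s)^2 \, dx - N^2 s^2 .
\end{equation}
For independent, uniformly distributed points its expected value is $Ns(1-s)$, and for this reason the relation $V_N(s) \sim Ns$ is called ``Poissonian'' behavior. It is a common test of pseudo-randomness, both for energy levels in the setting of the Berry--Tabor conjecture \cite{bt} and for arithmetic sequences modulo one \cite{ay,ly,mark}. To interpret the test, one has to know for which $s$ a truly random sequence passes it.

This question was raised by Aistleitner and Yesha \cite{ay}. They showed that the relation almost surely fails at $s = 35/\log\log N$, and suggested that the threshold lies near $1/\log\log N$. Aistleitner, H\"ormann and Manskova confirmed this in the main theorem of their recent paper \cite[Theorem 2]{ahm}, which reads as follows.

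\begin{thm} \label{th_main}
Let $X_1, X_2, \dots$ be independent and uniformly distributed on the unit torus. If $g(N)$ is positive and tends to $0$, then almost surely
$$
\frac{V_N(s)}{Ns} \to 1 \qquad \text{as $N \to \infty$, uniformly for } 0 < s \leq \frac{g(N)}{\log\log N}.
$$
Conversely, for every $\ve>0$ there is an $\eta>0$ such that almost surely, for infinitely many $N$,
$$
\left| \frac{V_N(s)}{Ns} - 1 \right| > \eta \qquad \text{at } s = \frac{\ve}{\log\log N}.
$$
\end{thm}

(The endpoint $s=0$ may be included if the quotient is read as its limit, which equals $1$ whenever the points are distinct.) Our purpose is to give a simple proof of Theorem \ref{th_main}. The argument yields both parts in quantitative form. For every $\ve \in (0,1/12]$ we show that
\begin{equation} \label{upper}
\limsup_{N \to \infty} \ \sup_{0 < s \leq \ve/\log\log N} \left| \frac{V_N(s)}{Ns} - 1 \right| \leq 56 \sqrt{\ve} \qquad \text{almost surely},
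\end{equation}
and for every $\ve>0$, with $s = \ve/\log\log N$, that
\begin{equation} \label{lower}
\limsup_{N \to \infty} \left| \frac{V_N(s)}{Ns} - 1 \right| > \frac{\sqrt{\min\{\ve,1\}}}{30} \qquad \text{almost surely}.
\end{equation}
The convergence part of the theorem follows from \eqref{upper} by letting $\ve$ tend to $0$ along a sequence, and the divergence part is \eqref{lower}.

The proof in \cite{ahm} uses the Koml\'os--Major--Tusn\'ady (KMT) theorem to replace $V_N(s)$ by a functional of the Brownian bridge, whose tails are estimated through its Karhunen--Lo\`eve decomposition. Uniformity is then established in three separate ranges of $s$, each with its own discretization. A close earlier result is the law of the iterated logarithm of Gin\'e and Mason \cite{gm} for the integrated squared deviation of a kernel density estimator, which is the analogue of $V_N(s)$ on the real line. It concerns a prescribed sequence of window sizes, and its proof also relies on the KMT theorem.

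We work instead with the sum over pairs of points which is obtained by expanding the square in \eqref{V_def}. Only moments of order $p \approx \log\log N$ are needed. This is so small compared with $N$ that all terms of the $p$-th moment can be bounded trivially, except those in which the pairs form disjoint cycles, and these are easy to count. A matching lower bound is available because every term is non-negative. The resulting size of $V_N(s)/(Ns)-1$ in $L^p$ is about $\sqrt{ps}$, which explains the threshold. Uniformity in $s$ then follows from Jensen's inequality, and uniformity in $N$ from Doob's inequality.

Several ingredients are familiar. The representation by pairs is standard \cite{mark}. Its $U$-statistic structure is pointed out in \cite{ahm}, where the second moment is used for $s \leq N^{-3/4}$; see also \cite{bpt}. The martingale property of degenerate $U$-statistics goes back to Hoeffding \cite{hoeff}, and the expansion of their moments in terms of graphs is classical (see the survey \cite{major}). Lemma \ref{lem_upper} below is an elementary substitute for the far more general inequalities of Gin\'e, Lata{\l}a and Zinn \cite{glz}. Formula \eqref{average} is a continuous version of the dyadic slicing of the tent function in \cite{ay}. In the divergence part we follow \cite{ahm} in combining the Paley--Zygmund inequality with independent blocks of points.

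The proof occupies Sections \ref{sec_pairs}--\ref{sec_div} and uses no result from the papers just mentioned. In particular it bypasses the formula for the distribution of $V_N(s)$ in \cite[Theorem 1]{ahm}, on which we comment in Section \ref{sec_dist}.

\section{The number variance as a sum over pairs} \label{sec_pairs}

From now on the $X_n$ are independent and uniform, and $\|\cdot\|$ is the distance to the nearest integer. By a \emph{kernel} we mean an even measurable function $h \colon \mathbb{R}/\mathbb{Z} \to [-1,1]$ with $\int_0^1 h = 0$. For a kernel $h$ we put
$$
U_N(h) = \sum_{1 \leq m < n \leq N} h(X_m - X_n).
$$
Each summand integrates to zero in either of its two variables. Hence $(U_N(h))_{N \geq 1}$ is a martingale with mean zero, with respect to the filtration generated by the $X_n$.

For $s,t \in (0,1/2]$ we use the kernels
$$
f_s(u) = \max \left\{ 1 - \frac{\|u\|}{s}, 0 \right\} - s, \qquad h_t(u) = \mathbf{1}_{[0,t]}(\|u\|) - 2t.
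$$
They satisfy $\int_0^1 |f_s| \leq 2s$ and $\int_0^1 |h_t| \leq 4t$, and the first is an average of the second:
\begin{equation} \label{average}
f_s(u) = \frac{1}{s} \int_0^s h_t(u) \, dt.
\end{equation}
The set of $x$ for which $(x,x+s]$ contains both $X_m$ and $X_n$ has measure $\max\{s - \|X_m - X_n\|,0\}$. Thus \eqref{V_def} gives $V_N(s) = s \sum_{m,n \leq N} f_s(X_m - X_n)$, and on separating the diagonal we obtain
\begin{equation} \label{V_U}
\frac{V_N(s)}{Ns} = 1 - s + \frac{2 U_N(f_s)}{N}.
\end{equation}

\section{Estimates for the moments} \label{sec_mom}

For a pair $e = \{m,n\}$ of distinct indices write $h(e) = h(X_m - X_n)$. Then
\begin{equation} \label{expand}
\E \left[ U_N(h)^p \right] = \sum_{e_1, \dots, e_p} \E \left[ h(e_1) \cdots h(e_p) \right],
\end{equation}
where each $e_i$ runs through the two-element subsets of $\{1, \dots, N\}$. We regard $e_1, \dots, e_p$ as the edges of a multigraph with vertex set $e_1 \cup \dots \cup e_p$.

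\begin{lem}[Upper bound for the moments] \label{lem_upper}
Let $h$ be a kernel with $\int_0^1 |h| \leq a$, and let $p \geq 2$ be an even integer with $pa \leq 1$. Then for all $N \geq 1$,
$$
\E \left[ \left( \frac{U_N(h)}{N} \right)^p \right] \leq (4pa)^{p/2} + \frac{a p^{2p}}{N}.
$$
\end{lem}

\begin{proof}
At most $N^{p-1} p^{2p}$ terms of \eqref{expand} have fewer than $p$ vertices, as we see by choosing a list of $p-1$ indices and then $p$ pairs from this list. Each such term is at most $\E |h(e_1)| \leq a$. This accounts for the second summand in the bound.

A term with a vertex $n$ of degree one vanishes, by integration over $X_n$. Since the degrees add up to $2p$, every remaining term has exactly $p$ vertices, all of degree two. Its graph is therefore a disjoint union of cycles, where a double edge counts as a cycle of length two. Different cycles give independent factors. The factor of a cycle of length $\ell$ has absolute mean at most $a^{\ell-1}$: bound one edge by $1$, and integrate along the remaining path, one endpoint at a time. So a term with $c$ cycles is at most $a^{p-c}$.

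To count these terms, orient each cycle. Let $n_i$ be the initial vertex of $e_i$, and let $e_{\sigma(i)}$ be the edge following $e_i$. Then $\sigma$ is a permutation of $\{1, \dots, p\}$ with the same number $c(\sigma) \leq p/2$ of cycles as the graph. Since $e_i = \{n_i, n_{\sigma(i)}\}$, each $\sigma$ arises from at most $N^p$ terms. Using $pa \leq 1$, we find that their total contribution, divided by $N^p$, is at most
$$
\sum_{\sigma:\, c(\sigma) \leq p/2} a^{p - c(\sigma)} \leq (pa)^{p/2} \sum_{\sigma} p^{c(\sigma) - p} = (pa)^{p/2} \, \frac{p (p+1) \cdots (2p-1)}{p^p} \leq (4pa)^{p/2}.
$$
Here we used the classical identity $\sum_\sigma x^{c(\sigma)} = x(x+1) \cdots (x+p-1)$. It holds because, when a permutation is built up one element at a time, the element $i+1$ either starts a new cycle or is inserted after one of the $i$ earlier elements.
\end{proof}

\begin{lem}[Lower bound for the moments] \label{lem_lower}
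Let $0 < s \leq 1/6$, let $p \geq 2$ be an even integer, and let $N \geq 2p$. Then
$$
\E \left[ \left( \frac{U_N(f_s)}{N} \right)^p \right] \geq \left( \frac{ps}{100} \right)^{p/2}.
$$
\end{lem}

\begin{proof}
The absolutely convergent Fourier series
$$
f_s(u) = \sum_{k \neq 0} \frac{\sin^2 (\pi k s)}{\pi^2 k^2 s} \, e^{2 \pi i k u}
$$
has non-negative coefficients, and $e^{2 \pi i (k_1 X_1 + \dots + k_N X_N)}$ has expected value $0$ or $1$ for any integers $k_1, \dots, k_N$. Hence for $h = f_s$ all terms of \eqref{expand} are non-negative.

Write $p = 2q$, and keep only the terms in which $e_1, \dots, e_q$ are pairwise disjoint and $e_{q+1}, \dots, e_{2q}$ is a rearrangement of them. Since $N \geq 4q$, each of $e_1, \dots, e_q$ can be chosen in at least $N^2/8$ ways, and there are $q! \geq (q/3)^q$ rearrangements. Each of these terms equals $(\int_0^1 f_s^2)^q = (2s/3 - s^2)^q \geq (s/2)^q$. Their sum is thus at least $N^p (ps/96)^{p/2}$.
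\end{proof}

\section{Below the threshold. Proof of Theorem \ref{th_main}, convergence part.} \label{sec_conv}

We prove \eqref{upper}. Fix $\ve \in (0,1/12]$. For a large integer $k$ put
$$
p = 2 \lceil \log k \rceil, \qquad \delta = \frac{3 \ve}{p}, \qquad M_N = \int_0^\delta U_N(h_t)^p \, \frac{dt}{t} \quad (1 \leq N \leq 2^k).
$$
By \eqref{average} and Jensen's inequality,
\begin{equation} \label{jensen}
U_N(f_s)^p \leq \frac{1}{s} \int_0^s U_N(h_t)^p \, dt \leq M_N \qquad \text{for all } s \in (0,\delta].
\end{equation}
Since $4p\delta \leq 1$, we may apply Lemma \ref{lem_upper} with $a = 4t$ under the integral sign. This gives
$$
\frac{\E [M_{2^k}]}{2^{kp}} \leq \int_0^\delta \left( (16pt)^{p/2} + \frac{4t p^{2p}}{2^k} \right) \frac{dt}{t} \leq (48 \ve)^{p/2} + \frac{p^{2p}}{2^k}.
$$
For each $t$ the sequence $U_N(h_t)^p$ is a non-negative submartingale in $N$, and hence so is $M_N$. Doob's maximal inequality yields
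$$
\p \left( \max_{N \leq 2^k} M_N > \left( 14 \sqrt{\ve} \, 2^k \right)^p \right) \leq 2^{-p} + 2^{-k} \left( \frac{p^2}{14 \sqrt{\ve}} \right)^p \leq k^{-\log 4} + 2^{-k} e^{\mathcal{O}(\log k \log\log k)}.
$$
The right-hand side is summable in $k$, so by the Borel--Cantelli lemma these events almost surely occur for only finitely many $k$.

If $2^{k-1} < N \leq 2^k$, then $\log\log N \sim p/2$ as $k \to \infty$, so that $\ve/\log\log N \leq \delta$ for large $k$. By \eqref{V_U} and \eqref{jensen} we conclude that almost surely, for all large $k$, all such $N$ and all $0 < s \leq \ve/\log\log N$,
$$
\left| \frac{V_N(s)}{Ns} - 1 \right| \leq \delta + \frac{2 M_N^{1/p}}{N} \leq \delta + 56 \sqrt{\ve}.
$$
As $\delta \to 0$, this proves \eqref{upper}. \qed

\section{At the threshold. Proof of Theorem \ref{th_main}, divergence part.} \label{sec_div}

We prove \eqref{lower}. Fix $\ve>0$ and let $\ve_0 = \min\{\ve,1\}$. Throughout, $j$ is sufficiently large in terms of $\ve$. We set
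$$
N_j = (j!)^2, \qquad s = s_j = \frac{\ve}{\log\log N_j}, \qquad p = p_j = 2 \left\lfloor \frac{\ve_0 \log j}{16 \ve} \right\rfloor .
$$
Then $2 \leq p \leq (\log j)/8$, and $ps \to \ve_0/8$ because $\log\log N_j \sim \log j$.

Consider the block of points $X_n$ with $N_{j-1} < n \leq N_j$, which has length $L_j = (1-j^{-2}) N_j$. Let $V_j'$ be its number variance at scale $s$, and define $R_j'$ and $W_j$ by
$$
R_j' = \frac{V_j'}{L_j s} = 1 - s + 2 W_j .
$$
The $W_j$ are independent, and by \eqref{V_U} the variable $W_j$ is distributed like $U_{L_j}(f_s)/L_j$. We apply Lemma \ref{lem_lower}, and also Lemma \ref{lem_upper} with exponent $2p$ and $a = 2s$, which is allowed since $4ps \leq 1$. They give
$$
\E \big[ W_j^p \big] \geq \left( \frac{ps}{100} \right)^{p/2}, \qquad \E \big[ W_j^{2p} \big] \leq (16ps)^p + \frac{(2p)^{4p}}{L_j} \leq 2 (16ps)^p .
$$
The last step holds because $L_j \geq j!$, whereas $(2p)^{4p} (16ps)^{-p} = e^{\mathcal{O}(\log j \log\log j)}$. The Paley--Zygmund inequality states that $\p(Y \geq \theta \E[Y]) \geq (1-\theta)^2 \E[Y]^2/\E[Y^2]$ for $Y \geq 0$ and $0 \leq \theta \leq 1$. With $Y = W_j^p$ and $\theta = 2^{-p}$ we get
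$$
\p \left( |W_j| \geq \frac{\sqrt{ps}}{20} \right) \geq \frac{9}{32} \cdot 1600^{-p} \geq \frac{e^{-8p}}{4} \geq \frac{1}{4j}.
$$
These probabilities have a divergent sum, so the second Borel--Cantelli lemma shows that
\begin{equation} \label{blocks}
\limsup_{j \to \infty} |R_j' - 1| \geq \frac{\sqrt{\ve_0/8}}{10} > \frac{\sqrt{\ve_0}}{30} \qquad \text{almost surely}.
\end{equation}

It remains to put back the first $N_{j-1}$ points. Let $R_j = V_{N_j}(s_j)/(N_j s_j)$. By \eqref{V_def}, the square root of the number variance is the $L^2$-norm of the centered counting function, which is additive over blocks. The triangle inequality therefore gives
$$
\left( \sqrt{R_j} - \sqrt{(1-j^{-2}) R_j'} \right)^2 \leq \frac{V_{N_{j-1}}(s_j)}{N_j s_j}.
$$
By \eqref{V_U} the right-hand side has expected value at most $j^{-2}$. It is thus almost surely summable, and in particular tends to $0$. Consequently, almost surely either $(R_j)$ is unbounded or $R_j - R_j' \to 0$. In both cases \eqref{blocks} holds with $R_j$ in place of $R_j'$. This proves \eqref{lower}, and completes the proof of Theorem \ref{th_main}. \qed

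\section{A remark on the distribution of $V_N(s)$} \label{sec_dist}

On the way to Theorem \ref{th_main}, it is shown in \cite[Theorem 1]{ahm} that for each $N$ and $s$ one can construct, jointly with the sample, independent exponential variables $Z_k$ of mean $1$ such that
\begin{equation} \label{dist}
\frac{V_N(s)}{N} = \sum_{k=1}^\infty \lambda_k Z_k + \mathcal{O} \left( \frac{\sqrt{s} (\log N)^{3/2}}{\sqrt{N}} + \frac{(\log N)^2}{N} \right), \qquad \lambda_k = \frac{2 \sin^2(\pi k s)}{\pi^2 k^2},
\end{equation}
outside an event of probability $\mathcal{O}(N^{-100})$, with absolute implied constants. We have not needed this. For completeness we record a condensed version of the derivation in \cite{ahm}, which, unlike the proof above, does rest on the KMT theorem \cite{kmt}.

That theorem provides, on a suitable probability space, a Brownian bridge $B$ such that $D(x) = S_N(0,x) - Nx - \sqrt{N} B(x)$ satisfies $\p(\sup |D| > c_1 \log N + u) \leq c_2 e^{-c_3 u}$ for all $u>0$, where $c_1,c_2,c_3>0$ are absolute. Extend $B$ periodically, and put
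$$
H = \int_0^1 \left( B(x+s) - B(x) \right)^2 dx, \qquad \rho = \frac{2 \sup |D|}{\sqrt{N}}.
$$
The triangle inequality gives $|\sqrt{V_N(s)/N} - \sqrt{H}| \leq \rho$, and so $|V_N(s)/N - H| \leq 2 \rho \sqrt{H} + \rho^2$. Write $B(x) = w(x) - x w(1)$ with a Brownian motion $w$. For $k \geq 1$ the $k$-th Fourier coefficient of $B$ is $\xi_k/(2 \pi i k)$, where the $\xi_k = \int_0^1 e^{-2 \pi i k x} \, dw(x)$ are independent standard complex Gaussians. Parseval's identity now gives $H = \sum_k \lambda_k Z_k$ with $Z_k = |\xi_k|^2$. Since $\sum_k \lambda_k = \E[H] = s(1-s)$, Jensen's inequality yields
$$
\E \big[ e^{H/(2s(1-s))} \big] \leq \E \big[ e^{Z_1/2} \big] = 2.
$$
Outside an event of probability $\mathcal{O}(N^{-100})$ we therefore have both $H \leq 200 s \log N$ and $\rho = \mathcal{O}(N^{-1/2} \log N)$, and \eqref{dist} follows.

\end{document}
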